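\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\begin{center}
{\large\sc Non-uniqueness of $w$-subgroups\\ in free groups and one-relator groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\section{Introduction}

Let $w\neq 1$ be an element of a free group $F_n$ which belongs to no basis.
Its \emph{primitivity rank} $\pi(w)$, introduced by Puder~\cite{Pu}, is the
least rank of a subgroup containing $w$ as an imprimitive element. Take such a
subgroup and enlarge it, keeping the rank, until this is no longer possible.
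The result is a \emph{$w$-subgroup}. Louder and Wilton~\cite{LW} showed that
$w$-subgroups govern the non-free subgroups of least rank in the one-relator
group $G=F_n/\ncl{w}$.

The $w$-subgroup is obviously unique if $\pi(w)$ is $1$ or $n$, and it is
unique if $\pi(w)=2$ by \cite[Proposition~6.19]{LW}. Whether it is always
unique has been an open question, see \cite{CH}, \cite{Ka} and
\cite[Question~2.5.22]{LN}. Cashen and Hoffmann~\cite{CH} verified uniqueness
by computer for all words of length at most $16$ in $F_4$.

We show that uniqueness fails in every remaining case. If $3\le r<n$, then each
of the numbers $1,2,\dots,2^{r-2}$ is the number of $w$-subgroups for some
positive word $w\in F_n$ with $\pi(w)=r$ (Theorem~\ref{main}). Whether
$2^{r-2}$ is the largest possible number is not decided here. We also prove a
uniqueness statement which does hold: if $\pi(w)\ge2$, then every non-free
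subgroup of $G$ of rank $\pi(w)$ lies in exactly one conjugate of the image of
exactly one $w$-subgroup. So the number of $w$-subgroups is an invariant of the
abstract group $G$ (Corollary~\ref{invariant}). We first treat a single word of
length $20$ in $F_4$, because the general examples are obtained by iterating
its construction.

Our words arise by substituting two words into a primitive element of $F_2$.
Relators of this shape were studied by Linton~\cite{Li}, who proved that a
class of them have primitivity rank greater than two. Section~\ref{lower}
follows the genericity method of Arzhantseva and Ol'shanskii~\cite{AO}. For
$\pi(w)=2$ the uniqueness statement in $G$ is due to Kharlampovich and
Miasnikov~\cite[Proposition~3.1, Corollary~3.2]{KM}. Section~\ref{onerel}
extends their argument with derivations and combines it with a theorem of
Jaikin-Zapirain~\cite{JZ}.

\section{A word with two $w$-subgroups}

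Throughout, $F$ is a free group of finite rank. An element of a free group is
\emph{primitive} if it belongs to a basis, and \emph{imprimitive} otherwise.

\begin{definition}
Let $1\ne w\in F$. Then $\pi(w)$ is the least rank of a subgroup of $F$
containing $w$ as an imprimitive element, or $\infty$ if there is no such
subgroup. The subgroups at which this minimum is attained are \emph{critical}
for $w$. A \emph{$w$-subgroup} is a critical subgroup which is maximal under
inclusion among the critical subgroups. We write $\nu(w)$ for the number of
$w$-subgroups.
\end{definition}

We identify $F$ with the fundamental group of a rose $\Omega$. A graph immersed
in $\Omega$ is called \emph{folded}. Its edges are directed and labelled by the
basis of $F$, and a path in it is determined by its label together with either
its initial or its terminal vertex. The based covering of $\Omega$
corresponding to $K\le F$ is denoted by $\Omega_K$.

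\begin{remark}\label{basic}
The following facts are standard.
\begin{enumerate}
\item If $C$ is a free factor of $J$ and $K\le J$, then $K\cap C$ is a free
factor of $K$ by the Kurosh theorem. Hence an element which is imprimitive in
$K$ is imprimitive in every larger subgroup.
\item If $K$ is critical for $w$, then no proper free factor of $K$ contains
$w$. Indeed, $w$ would be imprimitive in that factor, which has smaller rank.
\item If $w\in K$, the closed path in $\Omega_K$ labelled by $w$ traces out a
connected subgraph, whose fundamental group is a free factor of $K$. For
critical $K$ this factor is all of $K$. So there are only finitely many
critical subgroups, and each of them lies in a $w$-subgroup.
\end{enumerate}
\end{remark}

\begin{theorem}\label{example}
Let $F$ be free on $x,y,z,t$, and let
\[
w=x^2y^2\cdot z^2t^2\cdot x^2y^2\cdot (z^2t^2)^2 .
\]
Then $\pi(w)=3$, and there are exactly two $w$-subgroups, namely
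\[
K_1=\gen{x,\,y,\,z^2t^2}\qquad\text{and}\qquad K_2=\gen{x^2y^2,\,z,\,t}.
\]
\end{theorem}

The proof is given in Section~\ref{proofexample}, after four lemmas which will
also serve in the general case.

\subsection{Splitting a $w$-subgroup}

The first lemma holds for any $w$; compare \cite[Lemma~6.3]{LW}.

\begin{lemma}\label{closed}
Let $K$ be a $w$-subgroup and $g\in F$. If $g^k\in K$ for some $k\ge1$, or if
$gwg^{-1}\in K$, then $g\in K$.
\end{lemma}

\begin{proof}
In both cases the epimorphism $K*\gen{s}\to\gen{K,g}$ sending $s$ to $g$ has a
nontrivial kernel. Free groups of finite rank are Hopfian, so
$\rk\gen{K,g}\le\rk K$. By Remark~\ref{basic}(1) the subgroup $\gen{K,g}$ is
critical, and therefore it equals $K$.
\end{proof}

In the next three lemmas we assume that
\begin{equation}\label{setting}
F=B*C,\qquad 1\ne a\in B,\qquad 1\ne b\in C,\qquad w=abab^2 .
\end{equation}
Since $w=(ab)^2b$, the elements $ab$ and $w$ form a basis of $\gen{a,b}$.

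\begin{lemma}\label{powers}
If $w$ is an imprimitive element of $K\le F$, then $a^6,b^6\in K$.
\end{lemma}

\begin{proof}
Let $T$ be the Bass--Serre tree of $B*C$. Its edges are the elements $g\in F$,
and the edge $g$ joins the vertices $gB$ and $gC$. The group $K$ acts on $T$
without inversions and with trivial edge stabilizers. The orbits of edges are
the cosets $Kg$. The segment from the vertex $C$ to the vertex $wC$ consists of
the four edges
\[
g_0=1,\qquad g_1=a,\qquad g_2=ab,\qquad g_3=aba .
\]

Suppose that some orbit contains exactly one of them. Collapse all edges of $T$
outside that orbit, and let $v$ be the image of the vertex $C$. In the new tree
$v$ and $wv$ are adjacent, and the quotient by $K$ is a single loop with
trivial edge group. So $K=\operatorname{Stab}_K(v)*\gen{w}$, which is
impossible because $w$ is imprimitive.

Thus the four edges can be divided into two pairs, each lying in one orbit.

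\emph{Case 1.} $Kg_0=Kg_1$ and $Kg_2=Kg_3$. Then $K$ contains $a$ and
$abab^{-1}a^{-1}$, hence $bab^{-1}$. As $w=a\cdot bab^{-1}\cdot b^3$, it
contains $b^3$.

\emph{Case 2.} $Kg_0=Kg_2$ and $Kg_1=Kg_3$. Then $ab\in K$, so $K$ contains
$\gen{ab,w}=\gen{a,b}$.

\emph{Case 3.} $Kg_0=Kg_3$ and $Kg_1=Kg_2$. Then $K$ contains $aba$ and
$aba^{-1}$. Hence it contains $a^2=(aba^{-1})^{-1}aba$ and $b^2=(aba)^{-1}w$.
\end{proof}

\begin{lemma}\label{split}
Every $w$-subgroup $K$ has the form $K_B*K_C$, where $a\in K_B\le B$ and
$b\in K_C\le C$. Moreover, $a$ is imprimitive in $K_B$ or $b$ is imprimitive in
$K_C$.
\end{lemma}

\begin{proof}
Lemmas~\ref{powers} and~\ref{closed} give $a,b\in K$. Put $K_B=K\cap B$ and
$K_C=K\cap C$. These are the stabilizers in $K$ of two adjacent vertices of $T$
lying in different orbits, so $K_B*K_C$ is a free factor of $K$. It contains
$w$ and hence equals $K$ by Remark~\ref{basic}(2).

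If $a$ were primitive in $K_B$ and $b$ were primitive in $K_C$, then
$\gen{a,b}$ would be a free factor of $K$, and $w$ would be primitive in $K$.
\end{proof}

For the converse we need the theorem of Baumslag and Steinberg~\cite{BS}. Let
$u\in F_j$ be neither primitive nor a proper power. The theorem says that if
elements $h_1,\dots,h_j,h$ of a free group satisfy $u(h_1,\dots,h_j)=h^k$ with
$k\ge2$, then they generate a subgroup of rank at most $j-1$.

\begin{lemma}\label{converse}
If $a$ is not a proper power and is imprimitive in a finitely generated
subgroup $L\le B$, then $w$ is imprimitive in $L*\gen{b}$. Similarly, if $b$ is
not a proper power and is imprimitive in a finitely generated subgroup
$L\le C$, then $w$ is imprimitive in $\gen{a}*L$.
\end{lemma}

\begin{proof}
Put $c=ab$. In both cases the subgroup in question is $L*\gen{c}$. Suppose that
$w$ is primitive in it. Then its quotient by the relation $w=1$ is free of rank
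$\rk L$, and is generated by the images of $c$ and of a basis of $L$. Since
$w=c^2b=c^2a^{-1}c$, the relation can be written as $a=c^3$ in the first case
and as $b=(c^{-1})^2$ in the second. This contradicts the Baumslag--Steinberg
theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{example}}\label{proofexample}

\begin{proof}
We are in the situation~\eqref{setting} with $B=\gen{x,y}$, $C=\gen{z,t}$,
$a=x^2y^2$ and $b=z^2t^2$. The words $a,b$ are not proper powers. They are
imprimitive in $B,C$, because their exponent sums are even. By
Lemma~\ref{converse}, $w$ is imprimitive in $K_1=B*\gen{b}$ and in
$K_2=\gen{a}*C$. Thus $\pi(w)\le3$.

Let $K=K_B*K_C$ be a $w$-subgroup, split as in Lemma~\ref{split}. If $a$ is
imprimitive in $K_B$, then $\rk K_B\ge2$. So $\rk K=3$ and $K_C$ is cyclic.
This forces $K_C=\gen{b}$ and $K\le K_1$. If $b$ is imprimitive in $K_C$, then
in the same way $\rk K=3$ and $K\le K_2$.

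Hence $\pi(w)=3$, both $K_1$ and $K_2$ are critical, and every critical
subgroup lies in one of them. Neither of them contains the other.
\end{proof}

\section{Words with many $w$-subgroups}

A word is \emph{positive} if it contains no inverses of basis elements.

\begin{theorem}\label{main}
Let $2\le r<n$ and $1\le m\le 2^{r-2}$. Then there is a positive word
$w\in F_n$ with $\pi(w)=r$ and $\nu(w)=m$.
\end{theorem}

\begin{corollary}
Let $1\le r\le n$. All words of primitivity rank $r$ in $F_n$ have a unique
$w$-subgroup if and only if $r\le2$ or $r=n$.
\end{corollary}

\begin{proof}
For $r=1$ the only $w$-subgroup is the maximal cyclic subgroup containing $w$,
and for $r=n$ it is $F_n$. The case $r=2$ is \cite[Proposition~6.19]{LW}. In
all other cases apply Theorem~\ref{main} with $m=2$.
\end{proof}

In this section we construct the required words without controlling the rank of
the ambient group. The proof of Theorem~\ref{main} is completed at the end of
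Section~\ref{lower}.

Observe that in the situation~\eqref{setting} all critical subgroups for $a$
lie in $B$, by parts (1) and (2) of Remark~\ref{basic}. So $\pi(a)$ and the
$a$-subgroups are the same in $B$ and in $F$. The same applies to $b$ and $C$.

\begin{lemma}\label{sum}
In the situation~\eqref{setting}, suppose that $2\le\pi(a)\le\pi(b)\le\infty$
and that $\pi(a)$ is finite. Then $\pi(w)=\pi(a)+1$, and the $w$-subgroups are
precisely the following:
\begin{enumerate}
\item the subgroups $L*\gen{b}$, where $L$ is an $a$-subgroup;
\item if $\pi(a)=\pi(b)$, also the subgroups $\gen{a}*L$, where $L$ is a
$b$-subgroup.
\end{enumerate}
Thus $\nu(w)=\nu(a)$ if $\pi(a)<\pi(b)$, and $\nu(w)=\nu(a)+\nu(b)$ if
$\pi(a)=\pi(b)$.
\end{lemma}

\begin{proof}
Put $s=\pi(a)$. Since $s\ge2$, neither $a$ nor $b$ is a proper power. The
listed subgroups have rank $s+1$, and $w$ is imprimitive in them by
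Lemma~\ref{converse}. So $\pi(w)\le s+1$.

Let $K=K_B*K_C$ be a $w$-subgroup. Suppose that $a$ is imprimitive in $K_B$.
Then $\rk K_B\ge s$ and $\rk K_C\ge1$, and both inequalities must be
equalities. So $K_B$ is critical for $a$ and $K_C=\gen{b}$. Hence $K$ has rank
$s+1$ and lies in a subgroup of the first kind. If instead $b$ is imprimitive
in $K_C$, the same count shows that $\pi(b)=s$, that $K$ has rank $s+1$, and
that $K$ lies in a subgroup of the second kind.

It follows that $\pi(w)=s+1$, that the listed subgroups are critical, and that
every critical subgroup lies in one of them. Finally, no member of the list is
contained in another. This is seen by intersecting with $B$ and with $C$, since
the subgroups $L$ are not cyclic.
\end{proof}

\begin{lemma}\label{many}
Let $r\ge2$ and $1\le m\le2^{r-2}$. Then for some $N$ there is a positive word
$w\in F_N$ with $\pi(w)=r$ and $\nu(w)=m$.
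\end{lemma}

\begin{proof}
We use induction on $r$. For $r=2$ take $x^2y^2\in F_2$; its only $w$-subgroup
is $F_2$. For $r\ge3$ we take $w=abab^2$, where $a$ and $b$ are positive words
in disjoint alphabets, chosen as follows.

If $m=1$, choose $a$ with $\pi(a)=r-1$ and $\nu(a)=1$, and let $b$ be a single
letter, so that $\pi(b)=\infty$. If $m\ge2$, write $m=m'+m''$ with
$1\le m',m''\le2^{r-3}$, and choose $a,b$ of primitivity rank $r-1$ with
$\nu(a)=m'$ and $\nu(b)=m''$. In both cases Lemma~\ref{sum} gives the result.
\end{proof}

\section{Lowering the number of generators}\label{lower}

For $m=2^{r-2}$ the above construction uses $2^{r-1}$ generators. We now show
that any $n>r$ generators suffice. To this end we replace the letters by long
random words.

\begin{lemma}\label{random}
Let $N\ge1$ and $n\ge2$. For all sufficiently large $\ell$ there are positive
words $u_1,\dots,u_N\in F_n$ of length $\ell^2$ with the following properties.
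\begin{enumerate}
\item[(i)] No word of length $\ell$ occurs at two different places in the list
$u_1,\dots,u_N$.
\item[(ii)] No $u_i$ labels a path in a folded graph which has at most $4n\ell$
edges and in which every vertex has fewer than $n$ outgoing edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all letters independently and uniformly. The subwords of length $\ell$
at two different places coincide with probability $n^{-\ell}$, whether or not
they overlap. So (i) fails with probability at most $N^2\ell^4n^{-\ell}$.

Put $E=4n\ell$. In (ii) we may assume that the graph is connected, that its
vertices belong to $\{0,\dots,E\}$, and that the path starts at $0$. Such a
graph is described by $n$ partial maps of this set to itself. Hence there are
at most $(E+2)^{n(E+1)}$ of them. In each one at most $(n-1)^{\ell^2}$ positive
words of length $\ell^2$ can be read from $0$. So (ii) fails with probability
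at most
\[
N(E+2)^{n(E+1)}(1-1/n)^{\ell^2}.
\]
Both bounds tend to zero as $\ell\to\infty$.
\end{proof}

Fix such words with $\ell\ge3$, and let $\iota\colon F_N\to F_n$ send the
$i$-th basis element to $u_i$. By (i), common prefixes and common suffixes of
different $u_i$ are shorter than $\ell$. Since $\ell^2>2\ell$, the middle of
each factor survives in any reduced product of the $u_i^{\pm1}$. Therefore
$\iota$ is injective.

\begin{lemma}\label{embed}
Let $1\ne w\in F_N$ be positive. Suppose that $K\le F_n$ has rank $k<n$ and
contains $\iota(w)$, and that no proper free factor of $K$ contains $\iota(w)$.
Then $K\le\iota(F_N)$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\Omega_K$ be the subgraph traced out by the closed path
labelled by $\iota(w)$. By assumption $\pi_1\Gamma=K$. The closed path is a
concatenation of paths labelled by the words $u_i$. We call them \emph{blocks},
and we regard two blocks as equal if they are the same path in $\Gamma$. All
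edges are traversed in the positive direction only.

{\sc Step 1.} Let $d(v)\ge1$ be the number of edges of $\Gamma$ leaving a
vertex $v$. Then
\[
\sum_v\bigl(d(v)-1\bigr)=-\chi(\Gamma)=k-1 .
\]
In particular $d(v)\le k<n$ for all $v$. Call $v$ a \emph{fork} if $d(v)\ge2$.
At most $2(k-1)$ edges start at forks.

We claim that every block $p$ has a subpath of length $2\ell$ none of whose
interior vertices is a fork. Otherwise the forks cut $p$ into segments shorter
than $2\ell$. Of two segments with the same first edge, one is an initial part
of the other. Every segment except possibly the first starts at a fork. So $p$
lies in a subgraph with at most $(2k-1)\cdot2\ell\le4n\ell$ edges, contrary
to~(ii).

{\sc Step 2.} For each block $p$ choose such a subpath $q$, and let $e_p$ be
its first edge. We claim that $p$ traverses $e_p$ only once, and that no other
block traverses it.

Repeat the closed path periodically and consider any passage through $e_p$.
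Since $q$ has no interior forks, the passage continues along all of $q$. This
occurrence of $q$ meets at most two consecutive blocks, so its first half or
its second half lies within one block $p'$. By (i), the blocks $p'$ and $p$
have the same label, and that half occupies the same place in both. As $\Gamma$
is folded, $p'=p$, and the passage is the chosen one.

{\sc Step 3.} Let $\Gamma_0$ be obtained from $\Gamma$ by removing the
interiors of all the edges $e_p$. By Step~2 we have $p=p_1e_pp_2$, where $p_1$
and $p_2$ are paths in $\Gamma_0$. For each block $p$ attach to $\Gamma_0$ a
new edge $[p]$ from the initial to the terminal vertex of $p$, and call the
resulting graph $\Gamma'$.

Consider the map $\Gamma'\to\Gamma$ which is the identity on $\Gamma_0$ and
sends $[p]$ to $p$. It is a homotopy equivalence, with inverse given by
$e_p\mapsto p_1^{-1}[p]p_2^{-1}$. The new edges form a connected subgraph
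$\Delta\subset\Gamma'$ containing the base vertex. So the image of
$\pi_1\Delta$ is a free factor of $K$. This factor contains $\iota(w)$ and
hence equals $K$. It also lies in $\iota(F_N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $w\in F_N$ from Lemma~\ref{many}. The word $\iota(w)\in F_n$ is positive.
Since $\iota$ is injective, $\pi(\iota(w))\le r<n$. By Remark~\ref{basic}(2)
and Lemma~\ref{embed}, every critical subgroup for $\iota(w)$ lies in
$\iota(F_N)$. Hence $\pi(\iota(w))=r$, and $\iota$ identifies the partially
ordered sets of critical subgroups for $w$ and for $\iota(w)$. In particular
$\nu(\iota(w))=m$.
\end{proof}

\section{Uniqueness in one-relator groups}\label{onerel}

Now let $w\in F$ be any word with $2\le r=\pi(w)<\infty$. After a conjugation
we may assume that $w$ is cyclically reduced. Since $w$ is not a proper power,
the group $G=F/\ncl{w}$ is torsion-free. Let $\eta\colon F\to G$ be the
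quotient map. For a $w$-subgroup $K$ put $P_K=\eta(K)$. We use two results of
Louder and Wilton.

\begin{enumerate}
\item[(A)] The natural map $K/\ncl{w}_K\to P_K$ is an isomorphism
\cite[Theorem~6.17]{LW}. Here $\ncl{w}_K$ is the normal closure of $w$ in $K$.
\item[(B)] Every subgroup of $G$ of rank less than $r$ is free, and every
non-free subgroup of rank $r$ is conjugate into some $P_K$
\cite[Theorem~1.5]{LW}.
\end{enumerate}

A one-relator group whose relator is nontrivial and imprimitive is not free
\cite[Proposition~II.5.10]{LS}. So each $P_K$ is non-free and has rank $r$.

\begin{theorem}\label{unique}
Let $K,K'$ be $w$-subgroups and $g\in G$.
\begin{enumerate}
\item If $P_K\cap gP_Kg^{-1}\ne1$, then $g\in P_K$.
\item If $K\ne K'$, then every finitely generated subgroup of
$P_K\cap gP_{K'}g^{-1}$ is free.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{proofunique}, and first record its consequences.

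\begin{corollary}\label{invariant}
Every non-free subgroup of $G$ of rank $r$ is contained in exactly one maximal
non-free subgroup of rank $r$. The assignment $K\mapsto P_K$ induces a
bijection from the set of $w$-subgroups to the set of conjugacy classes of
these maximal subgroups. In particular, $\nu(w)$ depends only on the
isomorphism type of $G$.
\end{corollary}

\begin{proof}
By (B), a non-free subgroup of rank $r$ lies in some $gP_Kg^{-1}$. By
Theorem~\ref{unique} it determines both $K$ and the coset $gP_K$. Applied to
the subgroups $gP_Kg^{-1}$ themselves, this shows that they are maximal, and
that different $K$ give different conjugacy classes. Finally, $r$ is the least
rank of a non-free finitely generated subgroup of $G$, so it is determined
by~$G$.
\end{proof}

\begin{remark}
By Theorem~\ref{main}, for every $r\ge2$ there is a one-relator group on $r+1$
generators with exactly $2^{r-2}$ such conjugacy classes. The subgroups $P_K$
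need not even be isomorphic. For the word of Theorem~\ref{example}, put
$c=x^2y^2z^2t^2$. Then (A) gives
\[
P_{K_1}=\gen{x,y,c\mid x^2y^2=c^3},\qquad
P_{K_2}=\gen{z,t,c\mid c^2z^2t^2=1}.
\]
Their abelianizations are $\mathbb Z^2$ and $\mathbb Z^2\oplus\mathbb Z/2$.
\end{remark}

\subsection{Complexes and derivations}

\begin{definition}
A \emph{$w$-complex} is a finite connected folded graph with a set of
distinguished vertices, called \emph{origins}, such that the path labelled by
$w$ from each origin exists and is closed. One disc is attached along each of
these paths. A \emph{map} of $w$-complexes is a label-preserving map of graphs
taking origins to origins. A $w$-complex is \emph{thick} if it has a disc and
the boundaries of the discs pass through every edge at least twice in total.
\end{definition}

Thus a $w$-complex is a finite connected complex immersed in the presentation
complex of $G$.

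\begin{remark}\label{thick}
Two different passages through an edge correspond to different positions in the
word $w$, because the edge and the position determine the origin. Maps preserve
positions. Hence the image of a thick complex is a thick subcomplex.
\end{remark}

For a finitely generated $V\le F$, let $Y(V)$ be the based core of $\Omega_V$
with all possible discs attached. The group $\pi_1Y(V)$ is a quotient of $V$,
and $\eta$ induces a homomorphism $\pi_1Y(V)\to G$. Since $w$ is cyclically
reduced, every closed path in $\Omega_V$ labelled by $w$ lies in the core. So
every $F$-conjugate of $w$ which lies in $V$ is trivial in $\pi_1Y(V)$. An
inclusion $V\le V'$ induces a map $Y(V)\to Y(V')$.

Let $K$ be a $w$-subgroup. By Lemma~\ref{closed}, the only origin of $Y(K)$ is
its base vertex. By Remark~\ref{basic}(3) the path $w$ traverses every edge of
$Y(K)$. It traverses no edge exactly once, as $w$ is imprimitive in $K$. So
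$Y(K)$ is thick.

We need three more known results.

\begin{enumerate}
\item[(C)] Let $Y$ be a $w$-complex with no vertex of valence one and no edge
traversed exactly once by the boundaries of the discs. If $\chi(Y)\ge2-r$ and
$\pi_1Y$ is not free, then $Y$ admits a map to $Y(K)$ for some $w$-subgroup $K$
\cite[Lemma~6.10]{LW}.
\item[(D)] The ring $\mathbb QG$ embeds in a division ring $D$ \cite{LL}.
\item[(E)] Let $L\le F$ be finitely generated. If $K,K'$ have the least rank
among the subgroups of $F$ containing $L$, then $\gen{K,K'}$ has the same rank
\cite[Corollary~1.5]{JZ}.
\end{enumerate}

A group equipped with a homomorphism to $G$ acts on $D$ by left multiplication.
A \emph{derivation} of such a group is a map $d$ to $D$ with
$d(gh)=d(g)+g\,d(h)$. The derivations form a right vector space over $D$.

\begin{lemma}\label{relations}
Let $V\le L\le F$, where $V$ is finitely generated and $w\in L$. Let
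$\rho_1,\dots,\rho_k\in V\cap\ncl{w}_L$. Then there is a finitely generated
$V'$ with $V\le V'\le L$ such that the homomorphism $V\to\pi_1Y(V')$ is
surjective and kills all the $\rho_j$.
\end{lemma}

\begin{proof}
Write each $\rho_j$ as a product of $L$-conjugates of $w^{\pm1}$. Let $V'$ be
generated by $V$ and these conjugates. All of the conjugates are trivial in
$\pi_1Y(V')$.
\end{proof}

The next lemma is modelled on the proof of \cite[Proposition~3.1]{KM}.

\begin{lemma}\label{absorb}
Let $K$ be a $w$-subgroup and let $K\le U\le F$, with $U$ finitely generated.
Suppose that the only derivation of $\pi_1Y(U)$ vanishing on the image of $K$
is zero. Then $\eta(U)=P_K$, and every thick complex which admits a map to
$Y(U)$ admits a map to $Y(K)$.
\end{lemma}

\begin{proof}
Write $Y=Y(U)$.

{\sc Step 1.} We show that $\chi(Y)\ge2-r$. Let $k_1,\dots,k_r$ be a basis of
$K$ and put $R=\ncl{w}_K$. A derivation of $K/R$ is determined by the values
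$d(k_i)$, which satisfy
\[
\sum_{i=1}^r\eta\Bigl(\frac{\partial w}{\partial k_i}\Bigr)\,d(k_i)=0 .
\]
The Fox derivatives $\partial w/\partial k_i$ do not all vanish in
$\mathbb Z[K/R]$. Otherwise $w\in[R,R]$ by the Magnus embedding theorem, and
the nontrivial free group $R$ would be perfect. By (A) and (D), the ring
$\mathbb Z[K/R]$ embeds in $D$. So the derivations of $K/R$ form a space of
dimension at most $r-1$.

The homomorphism $K\to\pi_1Y$ factors through $K/R$. By assumption, the
derivations of $\pi_1Y$ therefore also form a space of dimension at most $r-1$.
On the other hand, $\pi_1Y$ has a presentation in which the number of
generators minus the number of relators is $1-\chi(Y)$. Each relator imposes
one linear equation on the values of a derivation on the generators. Hence
$1-\chi(Y)\le r-1$.

{\sc Step 2.} If an edge of $Y$ is traversed exactly once, remove it together
with the adjacent disc. If a vertex has valence one, remove it together with
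its edge. Repeat these operations until neither applies. We obtain a
deformation retract $Y_0$ of $Y$. No cell of a thick subcomplex is ever
removed. By Remark~\ref{thick}, $Y_0$ contains the image of every thick complex
mapped to $Y$. In particular it contains the image of $Y(K)$, and the base
vertex is an origin of $Y_0$.

By (A), the group $K/R$ embeds in $\pi_1Y=\pi_1Y_0$, so the latter is not free.
Now (C) gives a map $Y_0\to Y(K')$ for some $w$-subgroup $K'$. It preserves
base vertices, since $Y(K')$ has only one origin. The composite
$Y(K)\to Y_0\to Y(K')$ shows that $K\le K'$, whence $K'=K$. Both assertions
follow from the existence of this based map $Y_0\to Y(K)$.
\end{proof}

\subsection{Proof of Theorem~\ref{unique}}\label{proofunique}

\begin{proof}[Proof of (1)]
Choose $h,k\in K$ with $\eta(h)=g\,\eta(k)\,g^{-1}\ne1$, and $c\in F$ with
$\eta(c)=g$. Apply Lemma~\ref{relations} with $L=F$ to $V=\gen{K,c}$ and the
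element $hck^{-1}c^{-1}$. We obtain $U\ge V$ such that $\pi_1Y(U)$ is generated
by the images of $K$ and $c$, and $hc=ck$ holds in it.

If a derivation $d$ of this group vanishes on the image of $K$, then
\[
\eta(h)\,d(c)=d(hc)=d(ck)=d(c).
\]
Since $\eta(h)-1$ is invertible in $D$, we get $d(c)=0$ and so $d=0$. By
Lemma~\ref{absorb}, $g\in\eta(U)=P_K$.
\end{proof}

\begin{proof}[Proof of (2)]
Suppose that $P_K\cap gP_{K'}g^{-1}$ contains a finitely generated non-free
subgroup $H$. We will construct one complex which maps to both $Y(K)$ and
$Y(K')$, and deduce that $K=K'$.

{\sc Step 1.} Choose a finitely generated $V\le K$ with $\eta(V)=H$. If
$\pi_1Y(V)$ is free, then its epimorphism onto $H$ has a nontrivial kernel. Let
$\rho\in V$ represent a nontrivial element of the kernel. By (A) we have
$\rho\in\ncl{w}_K$. Lemma~\ref{relations} with $L=K$ gives $V'\le K$ such that
$\eta(V')=H$ and $\pi_1Y(V')$ is a proper quotient of $\pi_1Y(V)$. If this
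quotient is again free, it has smaller rank. After finitely many repetitions we
may therefore assume that $\pi_1Y(V)$ is not free.

Collapse $Y(V)$ as in Step~2 of the proof of Lemma~\ref{absorb}, and then
delete the edges which lie on no disc. The group $\pi_1Y(V)$ is the free
product of a free group and the fundamental groups of the remaining components.
So some component $Z$ has a non-free fundamental group. It is thick, and it
admits a map to $Y(K)$ because $V\le K$.

{\sc Step 2.} We show that $Z$ also admits a map to $Y(K')$. Choose $c\in F$
with $\eta(c)=g$. For each element $v_j$ of a basis of $V$ choose $k_j\in K'$
with $\eta(k_j)=\eta(c^{-1}v_jc)$. Apply Lemma~\ref{relations} with $L=F$ to
the subgroup $\gen{K',c^{-1}Vc}$ and the elements $c^{-1}v_jck_j^{-1}$. We
obtain a finitely generated $U$ containing $K'$ and $c^{-1}Vc$ such that $K'$
maps onto $\pi_1Y(U)$. Thus Lemma~\ref{absorb} applies to $K'$ and $U$.

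Since $c^{-1}Vc\le U$, there is a label-preserving map $\Omega_V\to\Omega_U$,
in general not based. Every edge of $Z$ lies on a closed path labelled by $w$,
so the graph of $Z$ is sent into the core. This gives a map $Z\to Y(U)$, and
Lemma~\ref{absorb} provides a map $Z\to Y(K')$.

{\sc Step 3.} We show that $w$ is imprimitive in $L=K\cap K'$. Let
$z_1,\dots,z_p$ be the origins of $Z$. Let $W\le F$ be the fundamental group of
the graph of $Z$ at $z_1$, and let $c_j\in F$ be the label of a path from $z_1$
to $z_j$. The maps to $Y(K)$ and $Y(K')$ send all the origins to the base
vertex. Hence $W\le L$ and $c_j\in L$ for all $j$.

The group $\pi_1Z$ is the quotient of $W$ by the normal closure of the elements
$c_jwc_j^{-1}\in W$. The double cosets $Wc_j\gen{w}=Wc_j$ are distinct, because
the $z_j$ are distinct vertices of a folded graph. Suppose that $\gen{w}$ is a
free factor of $L$. Then, by the Kurosh theorem, suitable $W$-conjugates of the
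elements $c_jwc_j^{-1}$ form part of a basis of $W$. So $\pi_1Z$ is free,
contrary to the choice of $Z$.

{\sc Step 4.} The subgroup $L$ is finitely generated by Howson's theorem. By
Step~3 and Remark~\ref{basic}(1), every subgroup of $F$ containing $L$ has rank
at least $r$. Both $K$ and $K'$ attain this bound, so $\gen{K,K'}$ has rank $r$
by (E). It is therefore critical, and maximality gives $K=\gen{K,K'}=K'$.
\end{proof}

\end{document}
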